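\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[On sections of hyperelliptic Lefschetz fibrations]
{On sections of hyperelliptic Lefschetz fibrations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka wrote the boundary multitwist of a genus $g$ surface with $4g+4$ boundary
components as an explicit product of $8g+4$ right-handed Dehn twists, and so located
$4g+4$ disjoint $(-1)$-sections of the hyperelliptic Lefschetz fibration on
$\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}^2$.
We give a short proof of this result, uniform in $g$, by lifting one braid identity
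to a double cover. When the boundary is capped off, our word becomes the hyperelliptic
word letter for letter.
\end{abstract}

\maketitle

\section{Introduction}

Disjoint $(-1)$-sections of a Lefschetz fibration are recorded by a factorization of
the boundary multitwist of a holed fiber into right-handed Dehn twists.
Korkmaz and Ozbagci \cite{KO} found such a factorization for nine sections of the
rational elliptic surface, and Onaran \cite{O} found factorizations in genus two with up
to eight boundary components. For $g\geq 2$ the hyperelliptic relation
\begin{equation}\label{hyp}
(t_{c_1}\cdots t_{c_{2g+1}}\,t_{c_{2g+1}}\cdots t_{c_1})^2=1
\end{equation}
defines a Lefschetz fibration on $X_g=\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}^2$,
for which algebraic geometry provides $4g+4$ disjoint $(-1)$-sections \cite{SS}.
Tanaka \cite[Theorems 3.1, 3.2 and 4.5]{T} described such a system of sections
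topologically. His theorem gives, for each $g\geq 2$, an explicit factorization of the
multitwist along $4g+4$ boundary components into $8g+4$ twists, which becomes equivalent
to \eqref{hyp} when the boundary is capped off. See \cite{AS} for a recent use of these
sections.

Tanaka starts from the four-holed and five-holed torus relations of \cite{KO}.
Seven lantern substitutions produce two relations on an eight-holed torus, and $g$ of
these tori are then glued together. A further computation with elementary
transformations identifies the resulting fibration with $X_g$. Both the gluing and the
identification treat $g=2$ separately. Hamada and Hayano \cite{HH} later obtained
simpler forms of the holed torus relations; their work concerns genus one.

In this paper we prove Tanaka's theorem without torus relations, lantern substitutions,
induction on the genus or elementary transformations. Put $2g+2$ points on the equator of
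a sphere. One chain of half twists moves each point to its neighbor along a route south
of the equator, and a second chain brings it back along a route north of the equator.
Each point has then circled whatever lies between its two routes, and we place two holes
there. The product of this braid with a suitable conjugate takes each point twice around
each of its two holes. In the double cover, with half of the lifted holes filled in, this
product is the boundary multitwist.

Our curves are chosen differently from those drawn in \cite{T}, and we do not claim that
the two words are equivalent before the boundary is capped off. After capping, ours is
exactly \eqref{hyp}. The passage from braids to Dehn twists through a double cover is due
to Birman and Hilden \cite{BH}, and we need only its easy direction. It was applied to
hyperelliptic Lefschetz fibrations by Siebert and Tian \cite{ST}, and Fuller \cite{F}
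used it to derive relations on surfaces with two boundary components.

Section 2 recalls some standard facts and proves a relation on a holed sphere.
Section 3 lifts it to the required relation in genus $g$.
Section 4 identifies the fibration and its sections.

\section{Building blocks}

\subsection{Basic relations in mapping class groups}

Let $S$ be a compact oriented surface and $Z$ a finite subset of its interior.
We write $\M(S,Z)$ for the mapping class group of orientation-preserving homeomorphisms
that fix $\partial S$ pointwise and preserve $Z$. For the surface $\Sigma_{g,r}$ of genus
$g$ with $r$ boundary components and $Z=\emptyset$ we write $\M_{g,r}$.
Products act from right to left. The right-handed Dehn twist along a curve $c$ is $t_c$.
The right-handed half twist along an arc $e$ joining two points of $Z$ is $h_e$; it
exchanges the two points counterclockwise, and $fh_ef^{-1}=h_{f(e)}$.

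A \emph{motion} of $Z$ is a braid, that is, a collision-free movement of the points in
the interior of $S$ that ends at the set $Z$. It extends to an isotopy of $S$ relative to
$\partial S$. The final map of this isotopy defines an element of $\M(S,Z)$ that depends
only on the homotopy class of the motion \cite[Sect.~9.1]{FM}.
The following three lemmas are well known. We include the proofs to fix the signs.

\begin{lem}\label{push}
Let $\gamma$ and $u$ be the outer and inner boundary curves of an annulus in $S$ that
contains exactly one point $z$ of $Z$. Moving $z$ once clockwise around the annulus gives
$t_ut_\gamma^{-1}$.
\end{lem}

\begin{proof}
Turn the core circle through $z$ clockwise by $2\pi$, keeping both boundary curves fixed.
A right-handed twist turns the inside counterclockwise relative to the outside. So the
outer half of the annulus undergoes $t_\gamma^{-1}$ and the inner half undergoes $t_u$.
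\end{proof}

\begin{lem}\label{rotation}
Let $\Delta$ be a polygonal disk in the interior of $S$ that meets $Z$ exactly in its
vertices $z_0,z_1,\ldots,z_n=z_0$. Suppose that its side $e_k$ runs from $z_{k-1}$ to
$z_k$ with $\Delta$ on its left. Then $h_{e_1}\cdots h_{e_{n-1}}$ is given by the motion
in which all $n$ vertices advance simultaneously, $z_{k-1}$ moving along $e_k$.
\end{lem}

\begin{proof}
Realize $h_{e_k}$ by sliding the point at $z_{k-1}$ along $e_k$, while the point at $z_k$
goes to $z_{k-1}$ through the interior of $\Delta$. Do this for $k=n-1,\ldots,1$ in turn.
Each of the points starting at $z_0,\ldots,z_{n-2}$ advances along one side. The
remaining point travels through $\Delta$ from $z_{n-1}$ to $z_0$, and we push its track
off the intermediate vertices into the interior of $\Delta$. Since the other points stay
on $\partial\Delta$, we can now retime the motion so that all points move simultaneously.
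Finally we deform the last track within $\Delta$ to $e_n$.
\end{proof}

\begin{lem}[cf.\ \cite{BH}, {\cite[Sect.~9.4]{FM}}]\label{lift}
Let $\pi\colon\widetilde S\to S$ be a connected double cover branched at $Z$, with
$\partial S\neq\emptyset$. Consider the substitutions
\begin{align*}
h_e&\longmapsto t_{\pi^{-1}(e)},\\
t_\gamma^2&\longmapsto t_{\pi^{-1}(\gamma)}
   &&\text{if $\pi^{-1}(\gamma)$ is connected},\\
t_u&\longmapsto t_{u^+}t_{u^-}
   &&\text{if $\pi^{-1}(u)$ has two components $u^+,u^-$}.
\end{align*}
They turn any relation in $\M(S,Z)$ among elements of the three kinds on the left into a
relation in $\M(\widetilde S,\emptyset)$.
\end{lem}

\begin{proof}
A disk neighborhood of $e$ is covered by an annulus with core $\pi^{-1}(e)$. An annular
neighborhood of $\gamma$ is doubly covered by one annulus, and an annular neighborhood of
$u$ is covered by two copies of itself. In each case the element on the right has a
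representative that is supported in these annuli and covers a representative of the
element on the left. If a word in the latter representatives is isotopic to the identity,
lift the isotopy, starting from the same word in the former. The lifted isotopy fixes
$\partial\widetilde S$ pointwise and ends at a deck transformation, which must therefore
be the identity.
\end{proof}

\subsection{A relation on a sphere with boundary}\label{sphere}

Fix $n\geq 2$, put $\zeta=e^{2\pi i/n}$, and mark the points $z_k=\zeta^k$ on
$S^2=\mathbb{C}\cup\{\infty\}$. Let $Z=\{z_1,\ldots,z_n\}$. We make the following choices
for $k=1$, and rotate them by powers of $\zeta$ to define them for $k=2,\ldots,n$
(see Figure~\ref{arcs}).
\begin{itemize}
\item $m_k$ is the counterclockwise arc of the unit circle from $z_{k-1}$ to $z_k$.
Pushing its interior slightly into the unit disk gives an arc $a_k$, and pushing it
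slightly out gives an arc $b_k$.
\item $U_k$ is a small open disk in the thin bigon between $a_k$ and $m_k$, and $V_k$ is
one in the thin bigon between $m_k$ and $b_k$. The curves $u_k$ and $v_k$ run closely
around them.
\item Join $U_k$ to $z_k$ by an arc in its bigon. The curve $\gamma_k$ bounds a thin disk
neighborhood of the union of $U_k$ and this arc. The curve $\varepsilon_k$ is obtained
from $V_k$ and $z_k$ in the same way.
\end{itemize}
Let $P$ be the sphere with all $2n$ disks $U_k,V_k$ removed. The disks bounded by
$\gamma_1,\ldots,\gamma_n$ are pairwise disjoint, and so are those bounded by
$\varepsilon_1,\ldots,\varepsilon_n$. Put
\[
T=t_{\varepsilon_1}\cdots t_{\varepsilon_n},\qquad a_k'=T(a_k),\qquad b_k'=T(b_k),
\]
and define two elements of $\M(P,Z)$ by
\[
W=h_{a_1}\cdots h_{a_{n-1}}\,h_{b_{n-1}}\cdots h_{b_1},\qquad
W'=h_{a'_1}\cdots h_{a'_{n-1}}\,h_{b'_{n-1}}\cdots h_{b'_1}=TWT^{-1}.
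\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,font=\small]
\foreach \h in {0,-3,-5.8}{
  \foreach \x in {0,5}{
    \fill (\x,\h) circle (2.2pt);
    \filldraw[fill=black!10] (\x-1.4,\h+.5) circle (.24);
    \filldraw[fill=black!10] (\x-1.4,\h-.5) circle (.24);
    \node at (\x-1.4,\h+.5) {\tiny $U$};
    \node at (\x-1.4,\h-.5) {\tiny $V$};
  }
}
\draw (-2.4,0)--(5.7,0);
\draw[thick,rounded corners=6pt] (0,0)--(.6,1.15)--(4.5,1.15)--(5,0);
\draw[thick,rounded corners=6pt] (0,0)--(.6,-1.15)--(4.5,-1.15)--(5,0);
\draw[rounded corners=6pt] (-2.4,1.15)--(-.5,1.15)--(0,0);
\draw[rounded corners=6pt] (-2.4,-1.15)--(-.5,-1.15)--(0,0);
\foreach \x in {0,5}{
  \draw[thick,dotted] (\x-1.17,.42)--(\x,0);
  \draw[thick,dotted] (\x-1.17,-.42)--(\x,0);
}
\node[below] at (1.9,1.15) {$a_k$};
\node[above] at (1.9,0) {$m_k$};
\node[above] at (1.9,-1.15) {$b_k$};
\begin{scope}[yshift=-3cm]
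\draw[thick,rounded corners=5pt]
 (0,0)--(-.6,-.95)--(-1.9,-.95)--(-1.9,0)--(-.8,0)--(.4,1)--(4.1,1)--(4.1,0)
 --(3.1,0)--(3.1,-.95)--(4.4,-.95)--(5,0);
\node[below] at (1.9,1) {$a'_k$};
\end{scope}
\begin{scope}[yshift=-5.8cm]
\draw[thick,rounded corners=5pt]
 (0,0)--(-.6,-.95)--(-1.9,-.95)--(-1.9,0)--(-.8,0)--(-.4,.4)--(.4,.4)--(1,-1.3)
 --(5.5,-1.3)--(5.5,.4)--(4.6,.4)--(4.2,0)--(3.1,0)--(3.1,-.95)--(4.4,-.95)--(5,0);
\node[above] at (1.9,-1.3) {$b'_k$};
\end{scope}
\end{tikzpicture}
\caption{\label{arcs} The unit circle is drawn horizontally, with the unit disk above it.
The black dots are $z_{k-1}$ (left) and $z_k$ (right). The holes are $U_{k-1},V_{k-1}$
(left) and $U_k,V_k$ (right). The dotted arcs determine the curves $\gamma$ and
$\varepsilon$.}
\end{figure}

\begin{prop}[Relation P]\label{planar}
In $\M(P,Z)$ we have
\[
WW'=\prod_{k=1}^n t_{u_k}^2t_{\gamma_k}^{-2}\cdot
    \prod_{k=1}^n t_{v_k}^2t_{\varepsilon_k}^{-2}.
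\]
\end{prop}

\begin{proof}
Let $p$ be a path in the interior of $P-\{0,\infty\}$ with both ends in $Z$.
The $n$ points $\zeta^jp(s)$ are distinct at every time $s$, so they form a motion of
$Z$. Its class $[p]\in\M(P,Z)$ depends only on the homotopy class of $p$ in
$P-\{0,\infty\}$ relative to its ends. Put $A=[a_1]$, $M=[m_1]$ and $B=[b_1]$.

Apply Lemma~\ref{rotation} to the polygon around $0$ with sides $a_1,\ldots,a_n$, and to
the polygon around $\infty$ whose sides are $b_{n-1},\ldots,b_1,b_n$, each traversed
backwards. Neither polygon contains a hole. We obtain
\[
h_{a_1}\cdots h_{a_{n-1}}=A,\qquad h_{b_{n-1}}\cdots h_{b_1}=B^{-1}.
\]

The element $AM^{-1}$ is the class of the loop at $z_1$ that goes back along $m_1$ and
returns along $a_1$. This loop goes once clockwise around $U_1$, and it is homotopic to
such a loop in the annulus between $\gamma_1$ and $u_1$. Likewise $MB^{-1}$ is the class
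of the loop that goes back along $b_1$ and returns along $m_1$, once clockwise around
$V_1$. The $n$ rotated copies of each annulus are disjoint, so Lemma~\ref{push} gives
\[
\mu:=AM^{-1}=\prod_{k=1}^n t_{u_k}t_{\gamma_k}^{-1},\qquad
\nu:=MB^{-1}=\prod_{k=1}^n t_{v_k}t_{\varepsilon_k}^{-1},
\]
and within each product the factors commute. Thus $W=AB^{-1}=\mu\nu$.
Since the boundary twists $t_{v_k}$ are central, conjugation by $T$ is conjugation by
$\nu^{-1}$. Hence
\[
WW'=\mu\nu\cdot\nu^{-1}(\mu\nu)\nu=\mu^2\nu^2. \qedhere
\]
\end{proof}

\section{Constructions}

Let $g\geq 0$ and take $n=2g+2$ in Section~\ref{sphere}. Let $\pi\colon\Sigma_g\to S^2$
be the double cover branched at $Z$, that is, the closed genus $g$ surface
$y^2=x^{2g+2}-1$. Each of the $4g+4$ disks $U_k,V_k$ has two lifts. Choose one lift of
each, in any way, and remove the chosen disks from $\Sigma_g$. We take the result as
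$\Sigma_{g,4g+4}$, with boundary-parallel curves $\delta_1,\ldots,\delta_{4g+4}$.
It contains the simple closed curves
\[
\alpha_k=\pi^{-1}(a_k),\qquad \beta_k=\pi^{-1}(b_k),\qquad
\alpha'_k=\pi^{-1}(a'_k),\qquad \beta'_k=\pi^{-1}(b'_k).
\]

\begin{thm}[Relation ${\rm L}_g$]\label{main}
In $\M_{g,4g+4}$ we have
\[
t_{\delta_1}t_{\delta_2}\cdots t_{\delta_{4g+4}}
= t_{\alpha_1}\cdots t_{\alpha_{2g+1}}\,t_{\beta_{2g+1}}\cdots t_{\beta_1}\cdot
  t_{\alpha'_1}\cdots t_{\alpha'_{2g+1}}\,t_{\beta'_{2g+1}}\cdots t_{\beta'_1}.
\]
\end{thm}

\begin{proof}
Lift Relation P to $\pi^{-1}(P)$ by Lemma~\ref{lift}. Then fill in the $4g+4$ holes that
were not chosen, extending homeomorphisms by the identity. This gives a relation in
$\M_{g,4g+4}$, in which $WW'$ has become the right-hand side of Relation ${\rm L}_g$.

The curve $u_k$ encloses no branch point and $\gamma_k$ encloses exactly one. So $u_k$
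has two lifts $u_k^{\pm}$, while $\widetilde\gamma_k=\pi^{-1}(\gamma_k)$ is connected, and
\[
t_{u_k}^2t_{\gamma_k}^{-2}\longmapsto
t_{u_k^+}^2\,t_{u_k^-}^2\,t_{\widetilde\gamma_k}^{-1}.
\]
The curve $\widetilde\gamma_k$ bounds a disk in $\Sigma_g$ that contains the two lifts of
$U_k$ and no other hole. Once one of these two holes is filled in, one of $u_k^{\pm}$
bounds a disk. The other, as well as $\widetilde\gamma_k$, is isotopic to the curve
$\delta_j$ around the remaining hole. The factor above therefore becomes
$t_{\delta_j}^2t_{\delta_j}^{-1}=t_{\delta_j}$. In the same way
$t_{v_k}^2t_{\varepsilon_k}^{-2}$ becomes the twist around the chosen lift of $V_k$.
Thus every boundary twist occurs exactly once.
\end{proof}

\begin{rem}
Take $g=0$ and choose all four holes on the same side of $\alpha_1$. Then $t_{\alpha_1}$
is trivial, and $\beta_1,\alpha'_1,\beta'_1$ split the four holes into pairs in the three
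possible ways, as in the lantern relation. For $g=1$ we obtain relations of length twelve
on the eight-holed torus.
\end{rem}

\section{Sections of Lefschetz fibrations}

Now let $g\geq 2$. A Lefschetz fibration of genus $g$ over $S^2$ is determined up to
isomorphism by its monodromy, a product of right-handed Dehn twists equal to $1$ in
$\M_{g,0}$ \cite[Chapter 8]{GS}. A \emph{chain} is a sequence of simple closed curves in
which consecutive curves meet transversely once and all other pairs are disjoint.
The fibration $X_g\to S^2$ is the one with monodromy \eqref{hyp}, where
$(c_1,\ldots,c_{2g+1})$ is a chain on $\Sigma_g$. Any two such chains differ by an
orientation-preserving homeomorphism, so the choice of chain is immaterial. The total
space is $\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}^2$ (see \cite{GS}).

For a curve $d$ on $\Sigma_{g,r}$, let $\lambda(d)$ be its isotopy class in the closed
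surface obtained by capping off the boundary. We use the usual dictionary between
relations and sections.

\begin{lem}[cf.\ \cite{ABKP}, \cite{Sm}]\label{sections}
Suppose that $t_{d_1}\cdots t_{d_m}=t_{\delta_1}\cdots t_{\delta_r}$ in $\M_{g,r}$, where
the $\delta_j$ are parallel to the $r$ boundary components and no $\lambda(d_i)$ is
null-homotopic. Then the Lefschetz fibration with monodromy
$t_{\lambda(d_1)}\cdots t_{\lambda(d_m)}=1$ has $r$ disjoint sections of
self-intersection $-1$, which pass through the centers of the capping disks.
\end{lem}

\begin{thm}\label{cap}
The curves $c_k=\pi^{-1}(m_k)$, $1\leq k\leq 2g+1$, form a chain on $\Sigma_g$, and
\[
\lambda(\alpha_k)=\lambda(\beta_k)=\lambda(\alpha'_k)=\lambda(\beta'_k)=c_k .
\]
Hence capping off the boundary turns Relation ${\rm L}_g$ into \eqref{hyp}, letter for
letter.
\end{thm}

\begin{proof}
Among $m_1,\ldots,m_{2g+1}$, consecutive arcs share one endpoint and all other pairs are
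disjoint. Near a common endpoint $\pi$ has the form $w\mapsto w^2$, so the two arcs lift
to curves that cross transversely once. Thus the $c_k$ form a chain.

In $S^2$, with the holes filled in, $a_k$ and $b_k$ are isotopic to $m_k$ relative to
$Z$, across the two bigons. Moreover $T$ is trivial in $\M(S^2,Z)$, because each
$\varepsilon_j$ bounds a disk with only one marked point. So $a'_k$ and $b'_k$ are also
isotopic to $m_k$ relative to $Z$. These isotopies lift to $\Sigma_g$.
\end{proof}

Theorems~\ref{main} and \ref{cap} together give Tanaka's theorem. Curves in a chain are
not null-homotopic, so Lemma~\ref{sections} applies.

\begin{cor}
For every $g\geq 2$, the hyperelliptic Lefschetz fibration $X_g\to S^2$ has $4g+4$
disjoint sections of self-intersection $-1$. They meet the reference fiber $\Sigma_g$ in
the centers of the chosen lifts of the disks $U_k$ and $V_k$.
\end{cor}

The sections can be placed in a Kirby diagram by the procedure of \cite[Sect.~4]{KO} and
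\cite[Sect.~4]{T}. The complement of a neighborhood of a regular fiber in $X_g$ is
$\Sigma_g\times D^2$ with $8g+4$ two-handles. These are attached along the curves on the
right-hand side of Relation ${\rm L}_g$, placed in successive fibers of
$\Sigma_g\times S^1$, with framing $-1$ relative to the fiber. The sections meet this
complement in the disks $\{q\}\times D^2$, where $q$ runs over the $4g+4$ centers. In the
diagram they are represented by the circles $\{q\}\times S^1$, each with framing $-1$.

\begin{rem}
The construction is modeled on the family of curves
\[
y^2=t^2(x^n-v)-(x^n-u),\qquad t\in\mathbb{C},
\]
where $u$ and $v$ are distinct nonzero constants. Its branch points move as one orbit of
the rotation by $\zeta$. Over each of the $2n$ points with $x^n=u$ or $x^n=v$, the
right-hand side is the square of a polynomial in $t$, which gives a pair of sections.
Choosing one lift of each hole corresponds to choosing one section from each pair.
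This model is not used in the proofs.
\end{rem}

\end{document}
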